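\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[british]{babel}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}\newcommand{\gau}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Tr}{Tr}
\newtheorem{mtheorem}{Theorem}\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Heterogeneously Coupled Maps:\\ hub reduction with and without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

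\begin{document}
\maketitle

\begin{abstract}
We study for how long the hubs of a network of expanding circle maps follow their one-dimensional mean-field dynamics. Pereira, van Strien and Tanzi obtained a time exponential in the maximal degree $\Delta$. They assumed that the local map is linear, that $\Delta$ is much larger than the square root of the network size, and that the reduced maps are hyperbolic. We remove the first two assumptions and find the optimal large deviation rate. We then remove hyperbolicity for an open and dense set of analytic couplings, when the hubs are few and have neighbours of their own. Finally we show that hyperbolicity cannot simply be dropped: for a suitable coupling of any given finite smoothness, the reduction fails on a star in polynomial time.
\end{abstract}

\section{Introduction}

A highly connected node of a network, called a \emph{hub}, averages a large number of chaotic inputs. One expects it to obey a one-dimensional law, the \emph{reduced map}, obtained by replacing the inputs with their mean. Pereira, van Strien and Tanzi \cite{PvST} made this rigorous for Heterogeneously Coupled Maps (HCM). Their main theorem keeps the error of the reduction below $\xi$ for a time $\exp(C\Delta\xi^2)$, where $\Delta$ is the maximal degree. Among their open problems are the extension to nonlinear $C^{1+\nu}$ local maps and the treatment of reduced maps that are not hyperbolic. We address both.

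(i) \emph{Nonlinear maps and sparse networks.} For hyperbolic reduced maps, the reduction holds for every $C^{1+\nu}$ expanding local map, with no relation between $\Delta$ and the size of the network. The exponent is the Cram\'er rate of independent inputs (Theorem~\ref{A}).

(ii) \emph{No hyperbolicity.} For analytic systems with few hubs, hyperbolicity can be replaced by a generic condition on the coupling function and a condition on the overlap of the hubs' neighbourhoods. Neither involves the coupling strength, so the reduction holds across all bifurcations of the reduced maps (Theorem~\ref{B}).

(iii) \emph{A counterexample.} The statement one would most like, namely the theorem of \cite{PvST} with hyperbolicity deleted, is false. A single hub can measure its neighbours one at a time and steer each of them onto a fixed point (Theorem~\ref{C}).

\medskip\noindent{\bf An example.} The standard example of \cite{PvST} has local map $2x \bmod 1$ and coupling $h(y,x)=\sin2\pi x-\sin2\pi y$. Its reduced maps are $y\mapsto 2y-\beta\sin 2\pi y$. Theorem~\ref{B} applies to all $\beta\neq0$, including $\beta=1/2\pi$, where the origin is a neutral fixed point.

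\section{Setting and Statement of the Main Theorems}

Let $A$ be the adjacency matrix of a directed graph on $N=L+M$ nodes, with $A_{in}=1$ when there is an edge from $n$ to $i$. The first $L$ nodes are the \emph{low degree nodes} and the other $M\ge1$ are the \emph{hubs}. Put
\[
d_i=\sum_nA_{in},\qquad \Delta=\max_id_i,\qquad \delta=\max_{i\le L}d_i,\qquad \kappa_j=d_{L+j}/\Delta .
\]
Let $S_j$ be the set of low degree in-neighbours of the $j$-th hub. States are written $z=(x,y)\in\T^L\times\T^M$, where $\T=\R/\Z$ carries Lebesgue measure $m$.

The local map $f:\T\to\T$ has degree $\sigma\ge2$ and satisfies $f'>1$, and $f'$ is $\nu$-H\"older for some $\nu\in(0,1]$. We also write $f$ for a lift. There is a unique invariant probability $\mu=\rho\, m$, and $\log\rho$ is $\nu$-H\"older. The iterates of a H\"older probability density under the transfer operator converge uniformly to $\rho$; see \cite{Via}. The coupling function is $h\in C^2(\T^2;\R)$ and the coupling strength satisfies $|\alpha|\le\alpha_0$. The network evolves by $z(t+1)=F(z(t))$, where
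\begin{equation}\label{F}
F(z)_i=f(z_i)+\frac\alpha\Delta\sum_{n=1}^NA_{in}h(z_i,z_n)\mod 1 .
\end{equation}
With $g_\beta(y)=f(y)+\beta\int h(y,x)\,d\mu(x)$, the hubs satisfy $y_j'=g_{\alpha\kappa_j}(y_j)+\xi_j(z)$, where
\[
\xi_j(z)=\alpha\Big[\frac1\Delta\sum_nA_{L+j,n}h(y_j,z_n)-\kappa_j\int h(y_j,x)\,d\mu(x)\Big].
\]
Initial conditions are drawn from $\PP=\mu^{\otimes L}\times m^{\otimes M}$, which is Lebesgue measure when $f$ is linear. The event to be estimated is
\[
\mc B(\xi,T)=\{z(0):\ |\xi_j(z(t))|\ge\xi\text{ for some }j\le M\text{ and }0\le t\le T\}.
\]
Let $\mc F_h$ be the family of functions $a\,(h(y,\cdot)-\int h(y,\cdot)\,d\mu)$ with $y\in\T$ and $|a|\le\alpha_0$, and set
\[
\mc I(\xi)=\inf_{\varphi\in\mc F_h}\ \sup_{s\ge0}\Big(s\xi-\log\int e^{s\varphi}d\mu\Big).
\]
By Hoeffding's lemma, $\mc I(\xi)\ge 2\xi^2/(\alpha_0(\max h-\min h))^2$.

\begin{definition}
A circle map $g$ is \emph{hyperbolic} if it has finitely many hyperbolic attracting cycles, possibly none, and $|(g^n)'|>1$ on the complement of their basins for some $n$. A network is \emph{$(\eta,\nu)$-heterogeneous} if
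\begin{itemize}
\item[(N1)] $\delta\le\eta\Delta$ and $M\le\eta\Delta$;
\item[(N2)] any set of at most $\Delta$ nodes sends at most $\eta\Delta^{1+\nu}$ edges to low degree nodes.
\end{itemize}
\end{definition}

An undirected network is $(\eta,\nu)$-heterogeneous as soon as $\delta+M\le\eta\Delta^\nu$, however large $L$ is.

\begin{mtheorem}[Hyperbolic reduced maps]\label{A}
Let $\mc K\subset\R$ be a compact set such that $g_\beta$ is hyperbolic for all $\beta\in\mc K$. There is $c_0>0$ such that for every $\xi>0$ and $0<c<\min\{c_0,\mc I(\xi)\}$ there is $\eta>0$ with the following property. If the network is $(\eta,\nu)$-heterogeneous and $\alpha\kappa_j\in\mc K$ for all $j$, then
\[
\PP(\mc B(\xi,T))\le(T+1)\,e^{-c\Delta}\qquad\text{for all }T\ge0 .
\]
\end{mtheorem}

\begin{remark}
Theorem A of \cite{PvST} treats $f(x)=\sigma x$ and $h\in C^{10}$. Its network conditions include
\[
L^{1/p}\delta^{1/q}<\eta\Delta,\qquad ML^{1/p}<\eta\Delta,\qquad L^{1+2/p}\delta<\eta\Delta^2\qquad(1/p+1/q=1).
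\]
The second gives $M<\eta\Delta$, and the third gives (N2) with $\nu=1$. The first gives $\min\{L,\delta\}<\eta\Delta$. Since $\Delta\le L+M$, this means $\delta<\eta\Delta$ when $\eta\le1/2$. The uniform hyperbolicity assumed there passes to limits in $\beta$, so it confines $\alpha\kappa_j$ to a set $\mc K$ as above. Hence Theorem~\ref{A} contains that result. Here $\eta$ depends on $\xi$, as it does in the proof in \cite{PvST}, where an error $O(\eta)\Delta$ is absorbed into the exponent.

For small $\xi$ the rate is optimal. Take $\alpha=\alpha_0$ and a hub with $\kappa_j=1$. By Cram\'er's theorem the bound fails already at $T=0$ if $c>\mc I(\xi')$ for some $\xi'>\xi$.
\end{remark}

For the next result $f$ and $h$ are real analytic, and $G:\R\to\R$ is the inverse of the lift of $f$.

\begin{definition}
The coupling $h$ is \emph{transversal} if none of the functions
\begin{equation}\label{psi}
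\psi(s)=\sum_{k\ge1}c_k\,\frac{d}{ds}h(y_k,G^k(s)),\qquad y_k\in\T,\quad c_1=1,\quad|c_k|\le2,
\end{equation}
is $1$-periodic on $\R$.
\end{definition}

\begin{proposition}\label{generic}
For each analytic $f$, the transversal couplings form a subset of the analytic functions which is $C^1$-open, and $C^p$-dense for every finite $p$. If $f(x)=\sigma x$ and each $h(y,\cdot)$ is a non-constant trigonometric polynomial of degree less than $\sigma$, then $h$ is transversal.
\end{proposition}

The proof is in Appendix~\ref{appT}. For instance, $\sin2\pi x-\sin2\pi y$ and $\sin2\pi(x-y)$ are transversal for every linear $f$.

\begin{mtheorem}[Arbitrary reduced maps]\label{B}
Let $f,h$ be real analytic with $h$ transversal, let $\alpha_0^{-1}\le|\alpha|\le\alpha_0$, and fix $D\ge1$. There is $c_1>0$ such that for every $\xi>0$ and $0<c<\mc I(\xi)$ there is $\eta>0$ with the following property. Suppose that the network is undirected and that, for some $\gamma>0$,
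\begin{itemize}
\item[(B1)] $\delta\le\eta\Delta$, and each low degree node is adjacent to at most $D$ hubs;
\item[(B2)] each hub has at least $\gamma\Delta$ low degree neighbours adjacent to no other hub;
\item[(B3)] $M^3\log\Delta\le\eta\gamma\Delta$.
\end{itemize}
Then
\[
\PP(\mc B(\xi,T))\le(T+1)\big(e^{-c\Delta}+e^{-c_1\gamma\Delta/M^2}\big)\qquad\text{for all }T\ge0 .
\]
\end{mtheorem}

For fixed $M$ and $\gamma$ and small $\xi$, this is the bound of Theorem~\ref{A}, with no assumption on the reduced maps.

\begin{mtheorem}[Failure of the reduction]\label{C}
Let $f(x)=2x$ and $\alpha=1$. For every integer $p\ge2$ there are $h\in C^p(\T^2;\R)$ and $C>0$ such that the following holds on the undirected star with $L$ leaves, for infinitely many $L$. A set of initial conditions of Lebesgue measure at least $1/\log L$ lands, within $L^C$ steps, on a fixed point of $F$ at which $|\xi_1|\ge2/5$.
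\end{mtheorem}

Large stars satisfy all the network conditions above and those of \cite{PvST}. Taking $p=10$ shows that the theorem of \cite{PvST} is false without hyperbolicity.

\subsection{Literature Review}

The preprint \cite{PvSL} proposes the reduction for $C^{1+\nu}$ local maps on random networks, with a bound on the fluctuations asserted for all large times. The later analysis in \cite[Section 3.1]{PvST} shows that such a bound cannot be expected along individual orbits.

Bian, Lamb and Pereira \cite{BLP} dispense with hyperbolicity of the mean field and treat power-law networks. Their local dynamics are random, and their hypothesis on shadowing orbits is verified for random contractions. Ekstroem, Tanzi and Tenaglia \cite{ETT} prove concentration and propagation of chaos, uniformly in time, for deterministic maps with weak interactions of size $1/N$; there the whole system is uniformly expanding. Tenaglia and Tanzi \cite{TT} obtain uniform propagation of chaos with additive noise. None of these results covers deterministic expanding nodes that receive feedback from non-hyperbolic hubs.

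We take from \cite{PvST} the idea of truncating the fluctuations and the comparison of Jacobians through traces. Norms defined by a supremum over coordinates were used for lattices by Keller and Liverani \cite{KL}. Transversality of inverse branches as a source of smoothness is due to Tsujii \cite{Tsu01,Tsu23}, and cancellation between two branches goes back to Dolgopyat \cite{Dol}. The counterexample is in the spirit of the control of chaos \cite{OGY}, with the controller built into the network.

\section{Sketch of the Proofs and a Concentration Estimate}

Both positive results reduce to showing that the low degree nodes stay well spread out at small scales.

\begin{definition}
A finite measure on $\T^N$ is \emph{$(\eps,k)$-flat} if the following holds for every $S\subset\{1,\dots,L\}$ with $|S|\le\Delta$. Its marginal on $\T^S$ is bounded by a measure of mass at most $e^{\eps\Delta}$ whose density is constant on each cube of the grid of mesh $1/k$.
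\end{definition}

For Theorem~\ref{A} we parametrise orbits by the final position of the low degree nodes and by the position of each hub when it leaves its repeller. The Jacobian of this parametrisation has controlled distortion, which gives flatness. For Theorem~\ref{B} we discard the high Fourier modes in the hub variables at every step. What remains is analytic in $x$, hence flat. What is discarded is exponentially small, because the many preimages of a point act on the hubs as noise.

\paragraph{Notation.} Constants $C$ may change from line to line and never depend on the network or on time. We write $|\cdot|_1$ and $|\cdot|_\infty$ for norms of vectors, and $e(s)=e^{2\pi is}$. Our network conditions force $\Delta\ge1/\eta$.

\begin{lemma}\label{conc}
Let $\mc F\subset C(\T)$ be a compact family of functions with $\mu$-mean zero. Let $\xi>0$ and $0<c<\inf_{\varphi\in\mc F}\sup_{s\ge0}(s\xi-\log\int e^{s\varphi}d\mu)$. There is $\eps>0$ such that for every $k$ there are $n$ and $\eta>0$ with the following property.

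Suppose $\delta\le\eta\Delta$ and $\Delta\ge1/\eta$, and iterate any measurable map whose first $L$ components are given by \eqref{F}. If $\pi$ is $(\eps,k)$-flat and $t=n$, or if $\pi=\PP$ and $t\le n$, then for every $S$ with $|S|\le\Delta$,
\[
\pi\Big\{\sup_{\varphi\in\mc F}\frac1\Delta\sum_{i\in S}\varphi(x_i(t))\ge\xi-\eps\Big\}\le e^{-(c+\eps)\Delta}.
\]
\end{lemma}

\begin{proof}
By compactness there are $\varphi_1,\dots,\varphi_q\in\mc F$, $s_p\ge0$ and $\eps_p>0$ such that the $\eps_p$-balls around the $\varphi_p$ cover $\mc F$ and
\[
s_p(\xi-3\eps_p)-\log\int e^{s_p\varphi_p}d\mu\ge c+4\eps_p .
\]
Put $\eps=\min\eps_p$. Choose $n$ so that $f^n$ sends the normalised Lebesgue measure of each grid interval to a measure at most $e^\eps\mu$. This is possible by majorising its density with a H\"older function. In both cases, the law of $(f^tx_i(0))_{i\in S}$ is then at most $e^{2\eps\Delta}\mu^{\otimes S}$.

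We have $\dist(x_i(t),f^tx_i(0))\le C_n\eta$. So for small $\eta$ the event forces $\Delta^{-1}\sum_{i\in S}\varphi_p(f^tx_i(0))\ge\xi-3\eps_p$ for some $p$. Under $\mu^{\otimes S}$ each of these inequalities has probability at most $e^{-(c+4\eps)\Delta}$, by Markov's inequality. Finally, $q\le e^{\eps\Delta}$ for small $\eta$.
\end{proof}

We apply the lemma through the bound
\begin{equation}\label{xibound}
|\xi_j(z)|\le\sup_{\varphi\in\mc F_h}\frac1\Delta\sum_{i\in S_j}\varphi(x_i)+\frac{CM}\Delta .
\end{equation}

\section{Proof of Theorem~\ref{A}: Hyperbolic Reduced Maps}

\subsection{Pseudo-Orbits and the Truncated System}

\begin{lemma}\label{pseudo}
There are $\eps_0>0$, $\theta_1<1$, $C$, and open sets $V_\beta\subset\T$ for $\beta\in\mc K$, with the following properties. Let $\dist(y(s+1),g_\beta(y(s)))\le\eps_0$ and $|a(s)-g_\beta'(y(s))|\le2\eps_0$ for all $s$.
\begin{itemize}
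\item[(i)] If $\dist(y(s),\T\setminus V_\beta)\le2\eps_0$, then $y(s+1)\notin V_\beta$.
\item[(ii)] The product of $|a(s)|$ over $k$ consecutive times is at least $C^{-1}\theta_1^{-k}$ if $y(s)\in V_\beta$ at all these times. It is at most $C\theta_1^k$ if $y(s)\notin V_\beta$ at all these times.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $g=g_\beta$. If $g$ has no attracting cycle, put $V=\T$. Otherwise take a closed neighbourhood $W$ of the attracting cycles, contained in their basins, with $g(W)\subset\operatorname{int}W$. Put $V=\T\setminus g^{-k}(W)$. The complement of $V$ is a compact subset of the basins and is mapped into its own interior.

For large $k$, the set $\overline V$ lies in a small neighbourhood of the repeller. So some iterate of $g$ has derivative of modulus at least $2$ on $\overline V$, and in particular $g'\ne0$ there. Some other iterate has derivative of modulus at most $1/2$ off $V$. Cutting pseudo-orbits into blocks of these lengths gives the lemma for small $\eps_0$, with the same $V$ for all parameters near $\beta$. Compactness of $\mc K$ completes the proof.
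\end{proof}

Write $g_j$ and $V_j$ for the objects with $\beta=\alpha\kappa_j$. Choose smooth functions $\varphi_1,\dots,\varphi_q$ such that each of $\alpha h(y,\cdot)$ and $\alpha\partial_1h(y,\cdot)$, for $y\in\T$ and $|\alpha|\le\alpha_0$, is uniformly within $\eps_0/10$ of one of them. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\eps_0/10,\eps_0/10]$ and to $0$ off $[-\eps_0/5,\eps_0/5]$. Put
\[
\chi_j(x)=\prod_{p=1}^q\chi\Big(\frac1\Delta\sum_{i\in S_j}\Big(\varphi_p(x_i)-\int\varphi_p\,d\mu\Big)\Big).
\]
The \emph{truncated map} $\tilde F$ agrees with $F$ on the low degree nodes and has $y_j'=g_j(y_j)+\chi_j(x)\xi_j(z)$. For small $\eta$, both $|\xi_j|$ and $|\partial_{y_j}\xi_j|$ are at most $\eps_0$ on the support of $\chi_j$. Thus every hub follows an $\eps_0$-pseudo-orbit of $g_j$. In the rest of this section $z(s)$ denotes an orbit of $\tilde F$.

Fix $t\ge1$ and let $Z_j=\{y\in V_j:\dist(g_j(y),\T\setminus V_j)\le\eps_0\}$. Put
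\[
Z_j(0)=Z_j\cup(\T\setminus V_j),\qquad Z_j(s)=Z_j\quad(0<s<t),\qquad Z_j(t)=V_j .
\]
Call $\tau_j\in\{0,\dots,t\}$ an \emph{exit time} of hub $j$ if $y_j(\tau_j)\in Z_j(\tau_j)$. An exit time always exists: take the last time spent in $V_j$, or $0$ if there is none. By Lemma~\ref{pseudo}(i),
\begin{equation}\label{exit}
y_j(s)\in V_j\quad(s<\tau_j),\qquad y_j(s)\notin V_j\quad(\tau_j+2\le s\le t).
\end{equation}
In particular, each hub has at most two exit times.

\subsection{A Boundary Value Problem along Orbits}

We measure vectors by
\[
\gau w=\max\Big\{|w|_\infty^\nu,\ \frac1\Delta\sum_n|w_n|^\nu\Big\}.
\]
This quantity is subadditive. It equals $|w|_\infty^\nu$ on vectors supported on the hubs.

Let $o_n$ be the number of edges from $n$ to low degree nodes. The numbers $|w_n|^\nu/\gau w$ lie in $[0,1]$ and have sum at most $\Delta$. Hence (N2) gives
\begin{equation}\label{out}
\sum_no_n|w_n|^\nu\le\eta\Delta^{1+\nu}\gau w .
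\end{equation}
Together with (N1) and the subadditivity of $s\mapsto s^\nu$, this shows that
\begin{equation}\label{small}
\Big\langle\Big(\frac1\Delta\sum_nA_{in}|w_n|\Big)_{i\le L}\Big\rangle\le\eta^\nu\gau w .
\end{equation}

Let $\theta_0=1/\min f'$. We call an $N\times N$ matrix \emph{admissible at $z$} if it has the following form, for a suitably large fixed $C$.
\begin{itemize}
\item Row $i\le L$ consists of a diagonal entry $b_i\ge1/\theta_0$ plus terms $E_{in}$ with $|E_{in}|\le C\Delta^{-1}(A_{in}+d_i1_{n=i})$.
\item The row of hub $j$ has a diagonal entry $a_j$ with $|a_j-g_j'(y_j)|\le2\eps_0$. The moduli of its entries sum to at most $C$ over the low degree columns, and to at most $C\eta$ over the other hub columns.
\end{itemize}
These matrices form a convex set. There is $s_0>0$ such that this set contains $D\tilde F(\bar z)$ whenever $|\bar z-z|_\infty\le s_0$.

\begin{lemma}\label{bvp}
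Let $z(s)$ be an orbit with exit times $\tau=(\tau_j)$, and let $B(s)$ be admissible at $z(s)$ for $s<t$. For sequences $w(s)=(u(s),v(s))\in\R^L\times\R^M$, $0\le s\le t$, define
\[
\mc Mw=\big((w(s+1)-B(s)w(s))_{s<t},\ u(t),\ (v_j(\tau_j))_j\big).
\]
Fix $\theta\in(\max\{\theta_0,\theta_1\},1)$. For small $\eta$, the operator $\mc M$ is invertible and its inverse has $\ell^\infty$ operator norm at most $C$. Moreover, if $\mc Mw=(0,u_*,0)$, then $\gau{w(s)}\le C\theta^{\nu(t-s)}\gau{u_*}$.
\end{lemma}

\begin{proof}
Let $\mc M_0$ be obtained by deleting the terms $E_{in}$ and the off-diagonal entries between hubs. The equation $\mc M_0w=(\phi,u_*,v_*)$ can be solved explicitly. First solve for $u$ backwards from time $t$. Then solve for each $v_j$ backwards and forwards from time $\tau_j$. By \eqref{exit} and Lemma~\ref{pseudo}(ii), a forcing term acts on $u$, or on $v_j$, at time distance $k$ with a factor at most $C\max\{\theta_0,\theta_1\}^k$.

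Summing geometric series gives $|w|_\infty\le C|(\phi,u_*,v_*)|_\infty$. When $v_*=0$ it also gives
\[
[w]\le C(\gau{u_*}+[\phi]),\qquad\text{where }[w]=\max_s\theta^{-\nu(t-s)}\gau{w(s)} .
\]
By (N1) and \eqref{small}, the deleted terms turn $w$ into a forcing $\phi$ with $|\phi|_\infty\le C\eta|w|_\infty$ and $[\phi]\le C\eta^\nu[w]$. For small $\eta$ they are absorbed in both estimates.
\end{proof}

\subsection{Flatness of the Evolved Measure}

\begin{proposition}\label{flatA}
For small $\eta$, all large $k$ and all $t\ge0$, the measure $\tilde F^t_*\PP$ is $(\eta+Ck^{-\nu},k)$-flat.
\end{proposition}

\begin{proof}
The case $t=0$ follows from the H\"older continuity of $\log\rho$, so let $t\ge1$. For $\tau\in\{0,\dots,t\}^M$ put
\[
\Phi_\tau(z(0))=(x(t),y_1(\tau_1),\dots,y_M(\tau_M)),\qquad Z_\tau=\prod_jZ_j(\tau_j).
\]
The sets $\Omega_\tau=\Phi_\tau^{-1}(\T^L\times Z_\tau)$ cover $\T^N$, with multiplicity at most $2^M$.

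On $\Omega_\tau$ take $B(s)=D\tilde F(z(s))$. The change of variables $w\mapsto(w(0),(w(s+1)-B(s)w(s))_s)$ is unipotent, so $|\det D\Phi_\tau|=|\det\mc M|\ne0$. Therefore the law of $x(t)$ under $\PP|_{\Omega_\tau}$ has density
\[
q_\tau(x)=\int_{Z_\tau}\ \sum_{\Phi_\tau(z(0))=(x,v)}\frac{\prod_{i\le L}\rho(x_i(0))}{|\det\mc M|}\,dv .
\]
The sum $q=\sum_\tau q_\tau$ dominates the density of $x(t)$, and $\int q\le2^M$.

For $v\in Z_\tau$, the map $\Phi_\tau$ is a proper local diffeomorphism over $\T^L\times\{v\}$, hence a covering. Lifting the segment from $x$ to a nearby point $\bar x$ pairs the preimages of $(x,v)$ with those of $(\bar x,v)$. Let $z(s)$ and $\bar z(s)$ be paired orbits, and put $w(s)=\bar z(s)-z(s)$.

Lemma~\ref{bvp}, applied to the velocity of the lifted path, gives $|w(s)|_\infty\le C|\bar x-x|_\infty$. This is at most $\min\{s_0,1\}$ when $\bar x$ is close to $x$. Then $w(s+1)=B(s)w(s)$ for the admissible matrices $B(s)=\int_0^1D\tilde F(z(s)+\vartheta w(s))\,d\vartheta$. A second application of the lemma gives
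\begin{equation}\label{decay}
\gau{w(s)}\le C\theta^{\nu(t-s)}\gau{\bar x-x}.
\end{equation}

Let $\mc M$ and $\bar{\mc M}$ belong to the two orbits, and let $\mc M_\vartheta$ interpolate linearly between them. By Lemma~\ref{bvp}, all entries of $\mc M_\vartheta^{-1}$ are bounded by $C$. Thus
\[
\Big|\log\frac{\det\bar{\mc M}}{\det\mc M}\Big|=\Big|\int_0^1\Tr\big(\mc M_\vartheta^{-1}(\bar{\mc M}-\mc M)\big)d\vartheta\Big|\le C\sum_{s<t}\sum_{i,n}\big|D\tilde F(\bar z(s))_{in}-D\tilde F(z(s))_{in}\big| .
\]
At time $s$, each hub row contributes at most $C|w(s)|_\infty^\nu$. The low degree rows contribute at most
\[
C\sum_{i\le L}|w_i(s)|^\nu+\frac C\Delta\sum_no_n|w_n(s)| .
\]
By \eqref{out} and (N1), the total is at most $C\Delta\gau{w(s)}$. The logarithm of $\prod_i\rho(x_i(0))$ changes by at most $C\Delta\gau{w(0)}$. Summing \eqref{decay} over $s$, we obtain
\[
q(x)\le e^{C\Delta\gau{\bar x-x}}q(\bar x).
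\]
If $x$ and $\bar x$ differ only in the coordinates of $S$ and lie in the same grid cube there, then $\gau{\bar x-x}\le k^{-\nu}$. Average over such $\bar x$ and integrate out the other coordinates. Since $2^M\le e^{\eta\Delta}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $c_0>0$ be below the rate in Lemma~\ref{conc} for the finite family $\{\pm(\varphi_p-\int\varphi_p\,d\mu)\}$ at level $\eps_0/10$. Apply that lemma to this family, and also to $\mc F_h$ at level $\xi$. In each application choose $k$ large and then $\eta$ small, so that Proposition~\ref{flatA} supplies the required flatness at all times.

By \eqref{xibound}, at any time $t$ the probability that $\chi_j(x(t))<1$ or $|\xi_j(z(t))|\ge\xi$ for some $j$ is at most $2Me^{-(c+\eps)\Delta}\le e^{-c\Delta}$. If neither happens up to time $T$, the orbit of $\tilde F$ is an orbit of $F$ up to that time, and $z(0)\notin\mc B(\xi,T)$.
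\end{proof}

\section{Proof of Theorem~\ref{B}: Arbitrary Reduced Maps}

\subsection{Inverse Branches and a Smoothed Transfer Operator}

Choose $r_0>0$ and $\theta_0<1$ so that $G$, $h$, $\log f'$ and $\log\rho$ extend holomorphically beyond the strip of half-width $3r_0$, with $|G'|\le\theta_0$ and $|f'|\ge1/\theta_0$ there. Write $F=(X,Y)$. We have $\partial_xX=\diag(f'(x_i))+E$. Here $|E|\le\bar E$ entrywise, for a fixed matrix $\bar E$ whose row and column sums are at most $C\eta$.

For small $\eta$, the contraction principle gives a holomorphic inverse $G_y$ of the lift of $X(\cdot,y)$ on $|\operatorname{Im}x|_\infty\le2r_0$. The following properties hold.
\begin{itemize}
\item[(a)] $G_y(x+\sigma k)=G_y(x)+k$ for $k\in\Z^L$, and $|G_y(x)_i-G(x_i)|\le C\eta$.
\item[(b)] $|(\partial_xX)^{-1}|\le\Theta:=\theta_0\sum_{k\ge0}(\theta_0\bar E)^k$ entrywise. The row and column sums of $\Theta$ are at most $\theta:=(1+\theta_0)/2$. Those of $|DG_y(x)-\diag(G'(x_i))|$ are at most $C\eta$.
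\item[(c)] $\det\partial_xX=e^{\phi}\prod_if'(x_i)$, with $|\partial_{x_i}\phi|\le C\eta$ and $|\partial_{y_j}\phi|\le C$.
\end{itemize}
For (c), differentiate $\phi=\Tr\log(\mathrm{Id}+\diag(1/f'(x_i))E)$. The moduli of the entries of $\partial_{z_n}(\diag(1/f'(x_i))E)$ sum to at most $Cd_n/\Delta$. We put $J_y=\det DG_y$.

Let $K_b$ be the de la Vall\'ee Poussin kernel on $\T$; see \cite{Kat}. Its Fourier coefficients lie in $[0,1]$, equal $1$ for $|l|\le b$, and vanish for $|l|\ge2b$. It satisfies $\int|K_b|\le3$ and $|K_b(s)|\le C\min\{b,1/(bs^2)\}$. Taylor's formula and Bernstein's inequality give
\begin{equation}\label{bern}
\int_\T\sup_{|\zeta|\le s}|K_b(y+\zeta)|\,dy\le3e^{4\pi bs}.
\end{equation}

Let $\mc K_b$ denote convolution with $K_b$ in every hub variable, and let $P$ be the transfer operator of $F$. (The map $F$ is nonsingular, by \eqref{sub} below.) Fix $b=B\Delta$, with a large integer $B$ to be chosen, and put $Q=\mc K_bP$. Explicitly,
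\begin{equation}\label{Q}
Qu(x,y')=\int\sum_{k\in\Z^L/\sigma\Z^L}u(G_y(x+k),y)\,J_y(x+k)\prod_jK_b\big(y_j'-Y_j(G_y(x+k),y)\big)\,dy .
\end{equation}
Let $u_0=\prod_i\rho(x_i)$ and $u_t=Q^tu_0$. It is convenient to set $u_t=u_0$ for $t<0$. At negative times we read $Q$ as the operator \eqref{Q} with $\alpha=0$ and kernel $1$, which fixes $u_0$.

Write $\|\cdot\|$ for the norm of $L^1(\T^N)$. For $p\in[0,r_0]^L$ and $r>0$, define
\[
u^p(x,y)=\sup_{w\in\mathbb C^L,\ |w_i|\le p_i}|u(x+w,y)|,\qquad\|u\|_{(r)}=\sup_{\beta}\frac{r^{|\beta|}\|\partial_x^\beta u\|}{\beta!},
\]
where $\beta$ runs over multi-indices. Taylor expansion gives
\begin{equation}\label{taylor}
\|u^p\|\le\|u\|_{(r)}\,e^{2|p|_1/r}\qquad\text{if }|p|_\infty\le r/2 .
\end{equation}

\begin{lemma}\label{LY}
There are $r=r(B)>0$ and $n_0$ with the following property. If $\|u_s\|\le2$ for all $s\le t$, then $\|u_s\|_{(r)}\le\Lambda:=2\cdot3^{Mn_0}$ for all $s\le t$.
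\end{lemma}

\begin{proof}
Shift $x$ in \eqref{Q} by a complex $w$ with $|w_i|\le p_i$. Then $G_y$ moves by at most $\Theta p$ entrywise, and $|J_y|$ grows by at most a factor $e^{C|p|_1}$. The $Y_j$ move by amounts whose sum is at most $CD|p|_1/\Delta$. By \eqref{bern}, $\|(Qu)^p\|\le3^Me^{CB|p|_1}\|u^{\Theta p}\|$. Iterating,
\[
\|(Q^nu)^p\|\le3^{Mn}e^{CB|p|_1}\|u^{\Theta^np}\| .
\]
Take $r_1=\min\{r_0,1/(CB)\}$, with $C$ also large enough that $\|u_0\|_{(r_1/e)}\le1$. Put $R=r_1/e^2$ and $r=R/6$, and choose $n_0$ with $\theta^{n_0}r_1\le r/2$. Given $\beta$ with support $I$, use $p=r_11_I$. Cauchy's estimate and \eqref{taylor} give
\[
r_1^{|\beta|}\|\partial_x^\beta Q^{n_0}u\|/\beta!\le3^{Mn_0}e^{2|I|}\|u\|_{(r)} .
\]
Hence $\|Q^{n_0}u\|_{(R)}\le3^{Mn_0}\|u\|_{(r)}$.

Next we interpolate. Let $v$ be real and supported on $I$, with $|v|_\infty\le R/2$. Then $\|u(\cdot+iv)\|\le2^{|I|}\|u\|_{(R)}$ by Taylor expansion. The three lines theorem gives
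\[
\|u(\cdot+iv/2)\|\le(2^{|I|}\|u\|\,\|u\|_{(R)})^{1/2}.
\]
Cauchy's formula on circles of radius $R/4$, together with $4\sqrt2<6$, now yields $\|u\|_{(r)}^2\le\|u\|\,\|u\|_{(R)}$.

It follows that $\|u_s\|_{(r)}^2\le\Lambda\|u_{s-n_0}\|_{(r)}$, and the lemma follows by induction.
\end{proof}

\subsection{Cancellation between Inverse Branches}

Transversality enters through the following uniform version, proved in Appendix~\ref{appT}.

\begin{lemma}\label{unif}
There is $W>0$ such that for every $\psi$ as in \eqref{psi} and every $x\in\R$, the set of $s\in[0,1]$ with $|\psi(x+s+1)-\psi(x+s)|\ge1/W$ has measure at least $1/W$.
\end{lemma}

\begin{proposition}\label{cancel}
There are $c_2>0$ and $B$ such that the following holds for small $\eta$. Suppose $\|u_s\|_{(r)}\le\Lambda$ for all $s\le t$, and let $v=Pu_t$. Then the Fourier coefficients of $v$ in $y$ satisfy
\[
\int|\hat v(x,l)|\,dx\le\Delta^{CM}e^{-c_2\gamma\Delta}\qquad\text{for all }l\in\Z^M\text{ with }|l|_\infty\ge b .
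\]
\end{proposition}

\begin{proof}
We choose, in this order, a small $\eps$, a large $B$, a large $n$ and a small $\eta$. Until the last line, constants written $C$ do not depend on these choices.

\smallskip\noindent\textbf{Step 1: unfolding $n$ steps.} Put $u=u_{t-n+1}$ and $l^1=l$. Expand the kernels in $u_t=Q^{n-1}u$ in Fourier series. This bounds $|\hat v(x,l)|$ by a sum over $l^2,\dots,l^n$ with $|l^k|_\infty\le2b$, and an integral over $y^1,\dots,y^n\in\T^M$, of
\[
\Big|\sum_{q\in\Z^L/\sigma^n\Z^L}a(x+q)\Big|,\qquad a(x)=u(x^n,y^n)\,\mc J(x)\,e(-\Psi(x)).
\]
Here $x^0=x$, $x^k=G_{y^k}(x^{k-1})$, and
\[
\mc J(x)=\prod_{k=1}^nJ_{y^k}(x^{k-1}),\qquad\Psi(x)=\sum_{k=1}^nl^k\cdot Y(x^k,y^k).
\]
Steps at negative times are uncoupled and have $l^k=0$. The function $a$ is defined on $\mathbb X=\R^L/\sigma^n\Z^L$.

Pick $j$ with $|l_j|=|l|_\infty$, and let $I$ be the set of low degree nodes adjacent to hub $j$ and to no other hub. Put $\lambda=\alpha l_j/\Delta$, so that $|\lambda|\ge B/\alpha_0$. Let $\psi$ be given by \eqref{psi} with $y_k=y^k_j$ and $c_k=l_j^k/l_j$ for $k\le n$, and $c_k=0$ afterwards. Let $w=(G^n)'$. The functions $\psi'$ and $(\log w)'$ are bounded by $C$ on the strip.

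By (a) and (b), the column $\partial x^k/\partial x_i$ differs from $(G^k)'(x_i)e_i$ by at most $C_n\eta$ in $\ell^1$. By (B1), all derivatives of $l^k\cdot Y$ in a single low degree variable are at most $C|\lambda|$. Using also (c), we get for $i\in I$, on the strip,
\begin{equation}\label{grad}
|\partial_{x_i}\Psi-\lambda\psi(x_i)|\le C_n\eta|\lambda|,\qquad|\partial_{x_i}\log\mc J-(\log w)'(x_i)|\le C_n\eta .
\end{equation}

\smallskip\noindent\textbf{Step 2: a product structure.} Choose $n$ with $3\theta^n\le\eps r/2$, and put $p=3\Theta^n1_I$. By \eqref{taylor}, $\|u^p\|\le\Lambda e^{\eps|I|}$. Define
\[
\mc A(x)=u^p(x^n,y^n)\mc J(x),\qquad\mc A_*(x)=\inf_{s\in[0,2]^I}\frac{\mc A(x+s)}{\prod_{i\in I}w(x_i+s_i)} .
\]
A change of variables gives $\int_{\mathbb X}\mc A=\int_{\T^L}u^p(x,y^n)\,dx$.

Let $s\in[0,1]^I$ and $\omega\in\{0,1\}^I$, and let $\zeta\in\mathbb C^I$ satisfy $|\zeta|_\infty\le W/(\eps|\lambda|)$. For large $B$ this radius is less than $\min\{r_0,\eps\}$. Write
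\[
a(x+s+\omega+\zeta)=H_{s,\omega}(\zeta)\prod_{i\in I}w(x_i+s_i+\omega_i)\,e\big(-\lambda\psi(x_i+s_i+\omega_i)\zeta_i\big).
\]
We claim that $|H_{s,\omega}(\zeta)|\le e^{C\eps|I|}\mc A_*(x)$. There are three factors to check.
\begin{itemize}
\item By \eqref{grad}, the error made in linearising $\Psi$ is at most $|I|\big(C_n\eta W/\eps+CW^2/(\eps^2|\lambda|)\big)$. This is at most $\eps|I|$ for large $B$ and small $\eta$.
\item By \eqref{grad}, $|\mc J/\prod_Iw|$ varies by at most a factor $e^{\eps|I|}$ over all the points considered. The shift $\zeta$ changes $|\prod_Iw|$ by at most a factor $e^{C\eps|I|}$.
\item The values of $x^n$ at any two of these points differ by at most $p$ entrywise. So $|u|$ at one of them is bounded by $u^p$ at any real one.
\end{itemize}
This proves the claim. Expand $H_{s,\omega}(\zeta)=\sum_\beta H_{s,\omega,\beta}\,\zeta^\beta$. By Cauchy's estimate, for $\zeta\in[0,W/|\lambda|]^I$ the $\beta$-th term is at most $\eps^{|\beta|}e^{C\eps|I|}\mc A_*(x)$.

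\smallskip\noindent\textbf{Step 3: one coordinate.} Fix $i$ and $s_i$. For $\omega=0,1$, let $w_\omega$ and $\psi_\omega$ be the values of $w$ and $\psi$ at $x_i+s_i+\omega$. Put $\bar w_i=(w_0+w_1)/2$ and $\pi_\omega=w_\omega/(2\bar w_i)$, so that $\pi_\omega\ge1/C$. Consider the operator
\[
(c_0,c_1)\mapsto\sum_\omega\pi_\omega c_\omega\,e(-\lambda\psi_\omega\zeta)
\]
from $\ell^2(\pi)$ to $L^2$ of the uniform probability on $[0,W/|\lambda|]$. Its norm $\gamma_i$ is at most $1$.

If $|\psi_0-\psi_1|\ge1/W$, the inner product of the two exponentials has modulus less than $1/2$. The squared norm of the image is then at most
\[
\pi_0^2|c_0|^2+\pi_1^2|c_1|^2+\pi_0\pi_1|c_0c_1|\le\big(1-\tfrac12\min\pi_\omega\big)\sum_\omega\pi_\omega|c_\omega|^2 .
\]
Since $w$ has bounded distortion, Lemma~\ref{unif} gives $c_3>0$, independent of our choices, such that
\begin{equation}\label{gain}
\int_0^1\bar w_i\gamma_i\,ds_i\le e^{-c_3}\,\frac12\int_0^2w(x_i+s)\,ds .
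\end{equation}

\smallskip\noindent\textbf{Step 4: all coordinates.} Let $s$, $\omega$ and $\zeta$ be uniform on $[0,1]^I$, $\{0,1\}^I$ and $[0,W/|\lambda|]^I$. The tensor product of the operators in Step 3 has norm $\prod_I\gamma_i$. Apply this to each Taylor coefficient of $H$, use the Cauchy--Schwarz inequality, and sum over $\beta$. Since $\sum_\beta\eps^{|\beta|}=(1-\eps)^{-|I|}$, we get
\[
\E_\zeta\big|\E_\omega a(x+s+\omega+\zeta)\big|\le e^{C\eps|I|}\mc A_*(x)\prod_{i\in I}\bar w_i\gamma_i .
\]
By \eqref{gain} and the definition of $\mc A_*$, the average of the right side over $s$ is at most $e^{(C\eps-c_3)|I|}$ times the average of $\mc A$ over $x+[0,2]^I$. Integrating over $\mathbb X$ and using translation invariance,
\[
\int_{\T^L}\Big|\sum_qa(x+q)\Big|dx\le\int_{\mathbb X}|\E_\omega a(x+\omega)|\,dx\le e^{(C\eps-c_3)|I|}\int_{\T^L}u^p(x,y^n)\,dx .
\]
Fix $\eps$ with $(C+1)\eps\le c_3/2$. Now integrate over the $y^k$, sum over the at most $(4b+1)^{Mn}$ choices of the $l^k$, and use $|I|\ge\gamma\Delta$. This proves the proposition with $c_2=c_3/2$.
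\end{proof}

From now on $B$ and $r$ are fixed, and constants may depend on them.

\subsection{Very High Frequencies}

\begin{lemma}\label{fine}
There is $c_4\in(0,1/3]$ with the following property. If $\|u_t\|_{(r)}\le\Lambda$, then $v=Pu_t$ satisfies $\|v-\mc K_{b'}v\|\le\Delta^{CM}(b')^{-c_4/M}$ for every integer $b'\ge1$.
\end{lemma}

\begin{proof}
Let $\Sigma=\partial_yY-\partial_xY(\partial_xX)^{-1}\partial_yX$ and $\mc D=\det\Sigma$, so that $\det DF=\mc D\det\partial_xX$. On the complex strip $\Sigma$ has bounded row sums, so $|\mc D|\le C^M$ there.

Up to a matrix with row sums $O(\eta)$, $\Sigma$ is diagonal with entries
\[
f'(y_j)+\frac\alpha\Delta\sum_{i\in S_j}\partial_1h(y_j,x_i).
\]
Each entry has mean $\sigma\ge2$ in $y_j$. By diagonal dominance, for each real $x$ there is a real $y^0$ with $|\mc D(x,y^0)|\ge1$. Apply Lemma~\ref{remez} on the segments joining $y^0$ to the boundary of the unit cube centred at $y^0$. The radial density of the cube is at most $M$, so for some $c>0$,
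\begin{equation}\label{sub}
m^{\otimes M}\{y:|\mc D(x,y)|\le2\tau\}\le CM\tau^{c/M}\qquad(0<\tau\le1).
\end{equation}

Split $u_t=u'+u''$ with $u'=\chi(\mc D/\tau)u_t$. Here $\chi:\R\to[0,1]$ is smooth, vanishes on $[-1,1]$ and equals $1$ off $[-2,2]$. As $u_t$ has degree at most $2b$ in each $y_j$, we have $\sup_y|u_t|\le(4b+1)^M\int|u_t|\,dy$. Hence $\|u''\|\le\Delta^{CM}\tau^{c/M}$.

On the support of $u'$ let $V=(DF)^{-1}e_{L+j}$. Differentiating the sum over preimages gives
\[
\partial_{y_j}Pu'=P\big(V\cdot\nabla u'-u'\,V\cdot\nabla\log|\det DF|\big).
\]
The hub part of $V$ is $V^y=\Sigma^{-1}e_j$, and $|V^y|_\infty\le C^M/\tau$ by Cramer's rule. The other part is $-(\partial_xX)^{-1}\partial_yX\,V^y$. By (b), it is bounded entrywise by $C^M/\tau$ times a fixed vector of $\ell^1$ norm at most $CM$.

Cauchy's estimate now gives $|V\cdot\nabla\mc D|\le C^M/\tau$, and (c) gives the same bound for $V\cdot\nabla\log\det\partial_xX$. Also $\|\partial_{x_i}u_t\|\le\Lambda/r$, and $\|\partial_{y_k}u_t\|\le4\pi b\Lambda$ by Bernstein's inequality. Altogether, $\|\partial_{y_j}Pu'\|\le\Delta^{CM}\tau^{-2}$.

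Taking $\tau=|s|^{1/3}$, we find $\|v(\cdot+se_{L+j})-v\|\le\Delta^{CM}|s|^{c_4/M}$. Integrate this against $|K_{b'}(s)|$ and treat the $M$ hub variables in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose $\|u_s\|\le2$ for all $s\le t$, so that Lemma~\ref{LY} applies, and let $v=Pu_t$. The Fourier multiplier of $(\mathrm{Id}-\mc K_b)\mc K_{b'}$ is bounded by $1$ and is supported in $b<|l|_\infty\le2b'$. Proposition~\ref{cancel} and Lemma~\ref{fine} therefore give
\[
\|Pu_t-u_{t+1}\|=\|v-\mc K_bv\|\le\Delta^{CM}\big((b')^{-c_4/M}+(b')^Me^{-c_2\gamma\Delta}\big).
\]
Take $b'=\lceil\exp(c_2\gamma\Delta/2M)\rceil$. By (B3), for small $\eta$ the right side is at most $T_*^{-2}$, where $T_*=\exp(c_1\gamma\Delta/M^2)$ and $c_1=c_2c_4/8$. Since $P$ does not increase the $L^1$ norm, induction gives
\[
\|P^tu_0-u_t\|\le tT_*^{-2}\le T_*^{-1},\qquad\|u_t\|\le2\qquad(0\le t\le T_*).
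\]

Let $p=k^{-1}1_S$ with $|S|\le\Delta$. Then $|u_t|$ is bounded by the average of $u_t^p$ over the grid cube in the coordinates of $S$. By \eqref{taylor}, $\|u_t^p\|\le\Lambda e^{2\Delta/(kr)}$. So, given $\eps$, the measure $|u_t|\,dz$ is $(\eps,k)$-flat once $k$ is large and $\eta$ is small.

Lemma~\ref{conc} and \eqref{xibound} now show that, at any time up to $T_*$, the probability that some $|\xi_j|\ge\xi$ is at most $e^{-c\Delta}+T_*^{-1}$. Sum over times. For $T>T_*$ there is nothing to prove.
\end{proof}

\section{Proof of Theorem~\ref{C}: a Hub that Controls its Neighbours}

On the star the equations are
\[
x_i'=2x_i+\frac1Lh(x_i,y),\qquad y'=2y+\frac1L\sum_ih(y,x_i).
\]
Our hub runs through a cycle of length $\ell$. It reads the position of a leaf and amplifies the signal near a repelling fixed point. It then returns a correction that sends this leaf exactly to $0$.

\subsection{The Coupling Function}

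Put $K=2^{p+1}$, $a=1/(8K)$, $y_*=3/4$, $O=7/8$ and $\mc R=[y_*+2a,y_*+3a]$. Choose a smooth $H_0$ supported in $(0.7,0.9)$ such that
\[
2y+H_0(y)=\begin{cases}y_*+K(y-y_*)&\text{on }[y_*,y_*+a],\\ y_*&\text{on }\mc R,\\ O-1/2&\text{at }y=O.\end{cases}
\]
Choose a smooth function $o$ supported in $(0.85,0.9)$ with $o(O)=1/2$. Choose a smooth $d:\T\to[0,1]$ supported in $(-0.1,0.1)$ with $d(0)=1$. Let $\chi$ be a smooth bump function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

Take intervals $R_k\subset\mc R$ of length $a2^{-k}$ with disjoint interiors. Let $\chi_k$ be supported in the interior of $R_k$ and equal to $1$ on its middle half, with $\|\chi_k\|_{C^p}\le C2^{kp}$. For each large $k$, define
\[
L=2^{4^k},\qquad\eps=L^{-3p-6},\qquad\ell=C_1\log_2L,\qquad I=2^{-\ell}[\tfrac12,\tfrac12+\eps],
\]
where $C_1\ge3p+6$ is an integer fixed below. Let $y_0$ be the midpoint of $R_k$, and put $y_c=y_0+cL^{-2}$ for $0\le c\le L$.

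Let $\chi_I$ and $d_k$ be bump functions equal to $1$ on $I$ and at $0$, respectively. We take them supported in the $|I|L^{-2}$-neighbourhoods of these sets, with $C^p$ norms at most $C(L^2/|I|)^p$. Let $\mc E$ be the union of these two neighbourhoods, with $I$ removed. With $\chi_O(y)=\chi(L^3(y-y_L))$, define
\begin{align*}
\tau_k(y,x)&=(1-\chi_O(y))\Big[y_0+L^{-1}d_k(x)+2L^{3p+3}\big(2^\ell x-\tfrac12\big)\chi_I(x)\Big]+\chi_O(y)\,O,\\
U_k(y,x)&=K^{1-\ell}\chi_k(y)\,(\tau_k(y,x)-y_*),\\
W_k(x,y)&=-L^{-3p-1}\chi\big(L^3(x-\tfrac12)\big)\sum_{c=0}^L(y-y_c)\,\chi(L^3(y-y_c)).
\end{align*}
Then $\|W_k\|_{C^p}\le C/L$ and $\|U_k\|_{C^p}\le CK^{-\ell}2^{p\ell}L^{C_2}=C2^{-\ell}L^{C_2}$, where $C_2$ depends only on $p$. Taking $C_1\ge C_2+1$ makes both norms summable in $k$. So for large $k_0$ the function
\[
h(u,v)=H_0(u)+o(u)d(v)+\sum_{k\ge k_0}\big(U_k(u,v)+W_k(u,v)\big)
\]
belongs to $C^p(\T^2)$.

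At the state $z_*=(0,\dots,0,O)$ we have $h(0,O)=0$ and $h(O,0)=H_0(O)+1/2$. Thus $z_*$ is a fixed point, and $\xi_1(z_*)=\frac12(1-\int d\,dm)\ge2/5$.

\subsection{The Dynamics}

Fix a large $k$ and consider the star with the corresponding number $L$ of leaves. Two facts follow from the construction.

\emph{The hub.} Let $y$ lie in the middle half of $R_k$, and suppose $\bar\tau=L^{-1}\sum_i\tau_k(y,x_i)$ belongs to $[y_*,O]$. Then the hub moves to $y_*+K^{1-\ell}(\bar\tau-y_*)$. It spends $\ell-1$ steps in $[y_*,y_*+a]$, where the leaves do not affect it. It is at $\bar\tau$ after $\ell$ steps in all.

\emph{The leaves.} While the hub is in $R_k\cup[y_*,y_*+a]$, the leaves obey
\[
x'=f_L(x)+L^{-1}W_k(x,y),\qquad f_L(x)=2x+L^{-1}h(x,y_*).
\]
The map $f_L$ is expanding, with distortion bounded uniformly in $L$. It equals $2x$ on $[0,0.7]$.

Let $\tilde x_i(t)=f_L^t(x_i(0))$ be the free orbits, which are independent, and put $S=\lceil(\log L)^2/|I|\rceil$. Consider the following events.
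\begin{itemize}
\item[(G1)] For each $i$ there is $s<2S$ with $\tilde x_i(s\ell)\in I$. Let $s_i$ be the first such $s$.
\item[(G2)] No $\tilde x_i(s\ell)$ with $s\le2S$ lies in $\mc E$.
\item[(G3)] There are no $i\ne i'$ and $s\le2S$ with $\tilde x_i(s\ell)\in I$ and $|\tilde x_{i'}((s+1)\ell)-\frac12|\le2L^{-3}$.
\end{itemize}
The densities of the $\tilde x_i(t)$ are bounded by $C$. So (G2) fails with probability at most $CLS|I|L^{-2}$, and (G3) fails with probability at most $CL^2S|I|L^{-3}$. Both are $O((\log L)^2/L)$.

The interval $I$ is a cylinder of $f_L$, for the partition into half circles, of depth $\ell+\log_2(1/\eps)\le2\ell$. By bounded distortion, a free orbit lies in $I$ at time $2\ell s$ with probability at least $|I|/C$, conditionally on any cylinder of depth $2\ell s$. So (G1) fails with probability at most $L(1-|I|/C)^S$, which tends to $0$. For large $k$, all three events hold with probability at least $1/2$.

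Assume that they hold, and let $y(0)\in[y_0-|R_k|/4,\,y_0-L^{-2}]$, where $W_k$ vanishes. By (G3) the $s_i$ are distinct. We claim that the following holds until the hub reaches $y_L$.
\begin{itemize}
\item Leaf $i$ follows its free orbit up to time $(s_i+1)\ell$ and equals $0$ afterwards.
\item At time $(s+1)\ell$ the hub is at $y_c+2L^{3p+2}\vartheta$, where $c$ is the number of leaves at $0$ at time $s\ell$. Here $\vartheta=2^\ell x_i(s\ell)-\frac12\in[0,\eps]$ if $s=s_i$ for some $i$, and $\vartheta=0$ otherwise.
\end{itemize}

We argue by induction on $s$. At time $s\ell$ we have $\chi_O(y)=0$, and by (G2) no leaf on its free orbit lies in $\mc E$. So $\bar\tau$ has the stated value, and $2L^{3p+2}\vartheta\le2L^{-4}$. Now consider time $(s+1)\ell$. If $\vartheta=0$, then $W_k$ vanishes at the position of the hub. If $s=s_i$, then by (G3) it affects no leaf other than $i$. That leaf is at $\frac12+\vartheta$ and is sent to
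\[
1+2\vartheta-L^{-1}L^{-3p-1}\cdot2L^{3p+2}\vartheta=0\mod 1 .
\]
A leaf at $0$ stays there. This proves the claim.

By (G1), all leaves eventually sit at $0$. The hub then arrives at $y_L$, and one cycle later at $O$. So the orbit reaches $z_*$ by time $(2S+3)\ell\le L^C$. The initial conditions used have measure at least $|R_k|/10=a2^{-k}/10$. For large $k$ this exceeds $1/\log L=4^{-k}/\log2$. \qed

\section{Conclusions and Further Developments}

The weak feedback from hubs to low degree nodes is harmless when the hubs are hyperbolic, or when their inputs randomise them. Theorem~\ref{C} shows that it can otherwise destroy the reduction. The coupling used there is far from transversal, since $h(y,\cdot)$ is constant for an interval of values of $y$. The following questions remain open.
\begin{enumerate}
\item The counterexample has arbitrary but finite smoothness. \textbf{Problem:} \emph{decide whether the reduction can fail for a $C^\infty$ or an analytic coupling.}
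\item Theorem~\ref{B} needs (B2) and loses a factor $M^2$ in the exponent. \textbf{Problem:} \emph{treat non-hyperbolic hubs with identical neighbourhoods, and remove this loss.}
\item For $\nu<1$, condition (N2) is more restrictive than for $\nu=1$. \textbf{Problem:} \emph{decide whether (N1) alone suffices in Theorem~\ref{A}.}
\end{enumerate}

\appendix
\section{Transversal Couplings}\label{appT}

\begin{proof}[Proof of Lemma~\ref{unif}]
Put $\mc U(s)=\psi(s+1)-\psi(s)$. These functions are holomorphic and uniformly bounded on a strip. The $k$-th term of \eqref{psi} is $\sigma^k$-periodic and of size $O(\theta_0^k)$. Hence the translates $\mc U(x+\cdot)$, over all data $(y_k,c_k)$ and all $x$, form a precompact family for uniform convergence on $\R$.

Suppose that a sequence of translates tends to $0$ on $[0,1]$. By analyticity, any uniform limit vanishes on all of $\R$, so $\sup_\R|\mc U|\to0$ along a subsequence. A limit of the data then gives a $1$-periodic $\psi$, contradicting transversality. Thus $\max_{[0,1]}|\mc U(x+\cdot)|$ is bounded below. Since the $\mc U$ are uniformly Lipschitz, the lemma follows.
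\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
Openness follows from the uniform lower bound just proved, because $\psi$ changes by $O(\|h-\tilde h\|_{C^1})$ when $h$ is replaced by $\tilde h$.

For density, add $q^{-p-1}\sin(2\pi qx)$ to $h(y,x)$, with $q$ large and $q\equiv1\bmod\sigma$. This adds $2\pi q^{-p}\sum_kc_k\cos(2\pi qG^k)(G^k)'$ to $\psi$. Since $G'$ is $\sigma$-periodic, there are two cases. Either $G'(s)>G'(s+1)$ on some closed interval, or $G(s+1)=G(s)+1/\sigma$ for all $s$.

Integrate $\mc U$ against $\chi(s)e(-qG(s))$, where $\chi\ge0$ is a smooth bump function, supported in that interval in the first case. We have $(G^k)'\le\theta_0G'$ for $k\ge2$. So, apart from resonant terms with $k=1$, all phases are non-stationary and contribute $O(q^{-p-1})$, uniformly in the data. The same holds for the unperturbed part of $\mc U$. The resonant terms give $\pi q^{-p}\int\chi G'$ multiplied by $-1$ in the first case and by $e(1/\sigma)-1$ in the second. Hence $\mc U\ne0$ for all data when $q$ is large.

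Finally, let $f(x)=\sigma x$ and let $h$ be as in the statement. Then $\psi$ is an absolutely convergent sum of exponentials with frequencies $q/\sigma^k$, where $0<|q|<\sigma$. The frequencies with $k=1$ are not integers and differ from all the others. Their coefficients do not all vanish, so $\psi$ is not $1$-periodic.
\end{proof}

\section{Sublevel Sets of Analytic Functions}

The following is a standard consequence of Cartan's estimate; see \cite[Lecture 11]{Lev}.

\begin{lemma}\label{remez}
Let $\phi$ be holomorphic on the complex $r_0$-neighbourhood of $[0,1]$, with $|\phi|\le e^q$ for some $q\ge1$, and $|\phi(0)|\ge1$. Then $\{s\in[0,1]:|\phi(s)|\le\tau\}$ has measure at most $C\tau^{c/q}$, where $C,c>0$ depend only on $r_0$.
\end{lemma}

\begin{proof}
Map the neighbourhood conformally onto the disc. By Jensen's formula, $\phi$ has at most $Cq$ zeros in the $r_0/2$-neighbourhood. Divide by the corresponding Blaschke factors and apply Harnack's inequality. This gives $|\phi|\ge e^{-Cq}|\Pi|$ on $[0,1]$, where $\Pi$ is monic of degree at most $Cq$. By Cartan's lemma, the set $\{s\in\R:|\Pi(s)|<\tau'\}$ has length at most $C(\tau')^{1/(Cq)}$ for $\tau'\le1$. Take $\tau'=2e^{Cq}\tau$; if this exceeds $1$, the claim is trivial.
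\end{proof}

\end{document}
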